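# On monotonicity and condensation for particle systems with product stationary measures

Claude

*Autonomous unpublished manuscript*

For a conservative particle system with product stationary measures, we ask whether monotone dynamics is compatible with condensation. With no regularity assumption on the weights, we prove that a homogeneous monotone system has infinite critical density. It can condense on a finite set of sites only if its critical distribution has, on average, a tail at least as heavy as $x^{-1/2}$, and this exponent is attained. We also show that a finite critical density always produces a single macroscopic condensate along a subsequence. Applications are given to Galton–Watson trees and to inhomogeneous systems.

## 1. Introduction

Let $w(0),w(1),\ldots$ be positive weights such that the series $z(\phi)=\sum_n w(n)\phi^n$ has radius of convergence $\phi_c\in(0,\infty]$. For $0<\phi<\phi_c$, put $F_\phi\{n\}=w(n)\phi^n/z(\phi)$. The mean of $F_\phi$ increases with $\phi$, and its supremum $\rho_c$ is the *critical density*.

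If $\phi_c<\infty$ and $z(\phi_c)<\infty$, we say that the *critical distribution* $F=F_{\phi_c}$ exists. It has mean $\rho_c$ and is *heavy-tailed*, that is, it has no finite exponential moment of positive order. It exists whenever $\rho_c<\infty$, since otherwise $F_\phi\{n\}\to0$ as $\phi\uparrow\phi_c$ for every $n$.

By a *particle system with weights $w$* on $L\ge2$ sites we mean a continuous-time Markov chain on configurations $\eta\in\{0,1,\ldots\}^L$ which conserves the number of particles. For every $N$, we require the chain to be irreducible on the set $\{\eta_1+\cdots+\eta_L=N\}$, with stationary distribution

$$\pi_{L,N}\{\eta\}=Z_{L,N}^{-1}\,w(\eta_1)\cdots w(\eta_L).\tag{1}$$

Zero-range processes are the standard examples. The system is *monotone*, or attractive, if its semigroup preserves the class of coordinatewise non-decreasing functions.

Denote by $M$ and $M'$ the largest and the second largest of $\eta_1,\ldots,\eta_L$. The word condensation is used in two senses. In the thermodynamic limit $L\to\infty$, it means that $\rho_c<\infty$. For fixed $L$, the system *condenses on $L$ sites* if the distributions of $N-M$ under $\pi_{L,N}$, $N\ge0$, are tight.

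The question addressed here is whether a monotone system can condense. It matters because coupling, one of the main tools for hydrodynamic limits, requires monotonicity.

The closest earlier result is due to Rafferty, Chleboun and Grosskinsky [14]. They assumed that $w(n-1)/w(n)$ converges and that the system condenses on $L$ sites; together these assumptions make $F$ a subexponential sequence. They proved that such a system is not monotone if $\rho_c<\infty$, or if $w(n)\sim n^{-b}$ with $3/2<b\le2$. Fajfrová, Gobron and Saada [6] studied the question for mass migration processes, and gave a monotone example which condenses on a finite set.

A finite critical density implies neither assumption of [14]. For instance, let $w(n)=n^{-3}$ when $n$ is a power of $3$, and $w(n)=2^{-n}$ otherwise. Then $\rho_c<\infty$, the ratios do not converge, and tightness fails along $N=2\cdot3^j$. To our knowledge, the thermodynamic question has remained open for general weights. Our first result answers it.

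**Theorem 1.** *Let a particle system with weights $w$ be monotone on $L$ sites, for some $L\ge2$. Then $\rho_c=\infty$. Moreover, the system condenses on $L$ sites if and only if the critical distribution $F$ exists. In that case, for some $c>0$,*

$$\sum_{n\ge0}\min(n,x)F\{n\}\ge c\sqrt x\qquad\text{for all }x\ge1.\tag{2}$$

We deduce Theorem 1 from a statement on sums of independent random variables, which need not be lattice or identically distributed. Put $S=\xi_1+\cdots+\xi_L$ and consider the following condition.

**(M)** For every $i$ and $a$, there is a non-increasing function $m$ such that $\mathbf P\{\xi_i\le a\mid S\}=m(S)$ a.s.

Efron [4] proved that (M) holds for summands with log-concave densities. In the opposite direction, we have the following.

**Theorem 2.** *Let $\xi_1,\ldots,\xi_L$, $L\ge2$, be independent, non-negative and non-degenerate. If* (M) *holds and $S$ is heavy-tailed, then, for some $c>0$,*

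$$\mathbf E\min(S,x)\ge c\sqrt x\qquad\text{for all }x\ge1.$$

*In particular, $\mathbf E\sqrt S=\infty$.*

The main tool comes from Denisov, Foss and Korshunov [3], who built on Rudin [16] and on Foss and Korshunov [7]. They found lower limits for the tails of randomly stopped sums by integrating against $\min(x,t)e^{h(x)}$, where the concave function $h$ is fitted to the distribution of the summands. We apply the same test function to conditional distributions. By itself, it gives information only along a subsequence. Condition (M) turns this into an inequality valid for every value of $S$, which can then be integrated. No asymptotics for $Z_{L,N}$ are needed.

The exponent in (2) cannot be improved. Take $b>1$ and put

$$w(0)=1,\qquad w(n)=n^{-b},\qquad \alpha_k(n)=\frac{w(k)w(n-k)}{w(n)},\quad 1\le k\le n.\tag{3}$$

Let $p$ be an irreducible doubly stochastic $L\times L$ matrix with zero diagonal. Let $k$ particles move together from site $i$ to site $j$ at rate $p(i,j)\alpha_k(\eta_i)$. This is a particle system with weights $w$, of the type introduced by Evans, Majumdar and Zia [5]. Numerical evidence and a partial proof in [14] suggest that it is monotone for $b\le3/2$. We confirm this.

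**Theorem 3.** *The system defined by* (3) *is monotone if and only if $b\le3/2$. For $1<b\le3/2$, it is monotone and condenses on $L$ sites, for every $L\ge2$.*

It remains to ask whether $\rho_c<\infty$ deserves the name condensation when the weights are irregular. For power-law and similar weights, all the excess mass sits on one site; see Jeon, March and Pittel [11], Grosskinsky, Schütz and Spohn [9], and Armendáriz and Loulakis [1]. Janson [10, Section 19] gave examples in which this fails along a subsequence. We show that it never fails altogether.

**Theorem 4.** *For any weights and any $\rho\in(\rho_c,\infty)$, there exist $L_k\to\infty$ and $N_k$ such that $N_k/L_k\to\rho$ and, under $\pi_{L_k,N_k}$,*

$$M/L_k\to\rho-\rho_c\quad\text{and}\quad M'/L_k\to0\qquad\text{in probability.}$$

Thus, if $M/L$ has a constant limit in probability as $N/L\to\rho>\rho_c$, then this limit is $\rho-\rho_c$.

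Theorems 1–3 are proved in Sections 2–5, and Theorem 4 in Sections 6 and 7. Sections 8 and 9 contain applications.

## 2. Preliminary result

We use the following fact, which is Lemma 2 of [3].

**Lemma 1.** *Let $\xi\ge0$ be heavy-tailed and let $0<\delta\le1$. There is a non-decreasing concave function $h:[0,\infty)\to[0,\infty)$ with $\mathbf Ee^{h(\xi)}\le1+\delta$ and $\mathbf E\xi e^{h(\xi)}=\infty$.*

Such a function is subadditive, being concave and non-negative.

Let $\xi_1,\ldots,\xi_L$, $L\ge2$, be independent and non-negative. For any $a$ such that $\mathbf P\{\xi_i\le a\}>0$ for all $i$, put

$$Y_a=\sum_{i=1}^L\frac{\mathbf I\{\xi_i\le a\}}{\mathbf P\{\xi_i\le a\}}.$$

Then $\mathbf EY_a=L$. If a large value of $S$ is due to one summand, the conditional mean of $Y_a$ should be close to $L-1$. The next lemma shows that it cannot stay below this level.

**Lemma 2.** *Let $S$ be heavy-tailed. Then, for any $s_0\ge0$ and $\kappa\in[0,L-1)$,*

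$$\mathbf P\{S>s_0,\ \mathbf E(Y_a\mid S)>\kappa\}>0.$$

**Proof.** Suppose that $\mathbf E(Y_a\mid S)\le\kappa$ a.s. on $\{S>s_0\}$. Choose $\delta\in(0,1]$ so that

$$\kappa(1+\delta)^{L-1}<L-1,\tag{4}$$

and let $h$ be the function given by Lemma 1 for $S$. Since $h$ is non-decreasing, $\mathbf Ee^{h(\xi_i)}\le1+\delta$ for every $i$. Put

$$\Phi_t(x)=\min(x,t)e^{h(x)},\qquad D(t)=\sum_{i=1}^L\mathbf E\Phi_t(\xi_i)<\infty.$$

Both $h$ and $\min(\cdot,t)$ are subadditive, so

$$\Phi_t(S)\le\sum_{i=1}^L\Phi_t(\xi_i)\prod_{j\ne i}e^{h(\xi_j)}.$$

Hence $\mathbf E\Phi_t(S)\le(1+\delta)^{L-1}D(t)$. The left-hand side increases to $\mathbf ESe^{h(S)}=\infty$, so $D(t)\to\infty$ as $t\to\infty$. By our supposition,

$$\mathbf EY_a\Phi_t(S)\le\kappa(1+\delta)^{L-1}D(t)+Ls_0e^{h(s_0)}.\tag{5}$$

For a lower bound, fix $A>a$ and consider the disjoint events

$$B_j=\{\xi_j>A,\ \xi_l\le A\text{ for all }l\ne j\}.$$

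The function $\Phi_t$ is non-decreasing, so $\Phi_t(S)\ge\Phi_t(\xi_j)$. By independence,

$$\begin{aligned}\mathbf E\{Y_a\Phi_t(S);B_j\}&\ge\sum_{i\ne j}\mathbf E\{\Phi_t(\xi_j);\xi_j>A\}\prod_{l\ne i,j}\mathbf P\{\xi_l\le A\}\\&\ge(L-1)\mathbf P\{S\le A\}\bigl(\mathbf E\Phi_t(\xi_j)-Ae^{h(A)}\bigr).\end{aligned}$$

Sum over $j$, compare with (5), divide by $D(t)$ and let $t\to\infty$. We obtain

$$(L-1)\mathbf P\{S\le A\}\le\kappa(1+\delta)^{L-1}.$$

For large $A$, this contradicts (4). $\square$

**Corollary 1.** *If $S$ is heavy-tailed and* (M) *holds, then $\mathbf E(Y_a\mid S)\ge L-1$ a.s.*

**Proof.** By (M), $\mathbf E(Y_a\mid S)=m(S)$ for a non-increasing function $m\ge0$. If $m(s_0)<L-1$ for some $s_0$, then Lemma 2 fails with $\kappa=m(s_0)$. $\square$

## 3. Proof of Theorem 2

Subtracting constants from the summands preserves the hypotheses and decreases $S$. We may therefore assume that the support of each $\xi_i$ has left endpoint $0$. Then $Y_a$ is defined for all $a>0$.

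By Corollary 1, the measure

$$K_a(\mathrm dx)=\mathbf E\{Y_a-(L-1);\ S\in\mathrm dx\}$$

is non-negative, and its total mass is $L-(L-1)=1$. Therefore, the function

$$Q_a(\theta)=\int_{[0,\infty)}(1-e^{-\theta x})K_a(\mathrm dx)$$

is concave and vanishes at $0$. In particular,

$$Q_a(\theta)\ge\theta Q_a(1)\qquad\text{for }0<\theta\le1.\tag{6}$$

Put $\varphi_i(\theta)=\mathbf Ee^{-\theta\xi_i}$. By independence,

$$Q_a(\theta)=1-\sum_{i=1}^L\mathbf E(e^{-\theta\xi_i}\mid\xi_i\le a)\prod_{j\ne i}\varphi_j(\theta)+(L-1)\prod_{j=1}^L\varphi_j(\theta).$$

As $a\downarrow0$, this converges to

$$Q(\theta)=1-\sum_{i=1}^L\prod_{j\ne i}\varphi_j(\theta)+(L-1)\prod_{j=1}^L\varphi_j(\theta).$$

The latter is the probability that at least two out of $L$ independent events occur, where the $i$th event has probability $1-\varphi_i(\theta)$. The summands are non-degenerate, so $Q(1)>0$. Also,

$$Q(\theta)\le\sum_{i<j}(1-\varphi_i(\theta))(1-\varphi_j(\theta))\le\binom L2\bigl(\mathbf E\min(\theta S,1)\bigr)^2.$$

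Let $a\downarrow0$ in (6) and take $\theta=1/x$. This gives

$$\binom L2\bigl(\mathbf E\min(S,x)\bigr)^2\ge Q(1)\,x\qquad\text{for all }x\ge1,$$

which is the first assertion.

Finally, $\min(S,x)/\sqrt x\le\sqrt S$. If $\mathbf E\sqrt S$ were finite, dominated convergence would give $\mathbf E\min(S,x)=o(\sqrt x)$, a contradiction. $\square$

## 4. Proof of Theorem 1

Start the system from two ordered configurations with $N$ and $N+1$ particles, and let time tend to infinity. By monotonicity, $\pi_{L,N}$ is stochastically smaller than $\pi_{L,N+1}$.

Suppose that $F$ exists, and let $\xi_1,\ldots,\xi_L$ be independent with distribution $F$. Their conditional distribution given $S=N$ is $\pi_{L,N}$, so (M) holds. Since $\mathbf E\min(S,x)\le L\,\mathbf E\min(\xi_1,x)$, Theorem 2 yields (2). In particular, $F$ has infinite mean. Hence $\rho_c=\infty$ whether or not $F$ exists.

We next show that the system condenses on $L$ sites when $F$ exists. Let $\nu_a$ be the number of sites holding more than $a$ particles, and write $\overline F(a)=F(a,\infty)$. By Corollary 1, the mean of $\nu_a$ under $\pi_{L,N}$ is at most

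$$L-(L-1)F[0,a]=1+(L-1)\overline F(a).$$

For $N>La$, we have $\nu_a\ge1$, and so

$$\pi_{L,N}\{M'>a\}=\pi_{L,N}\{\nu_a\ge2\}\le(L-1)\overline F(a).$$

Since $M'\le N-M\le(L-1)M'$, tightness follows.

Conversely, let the system condense on $L$ sites. Choose $a$ so that $\pi_{L,N}\{M'\le a\}\ge1/2$ for all $N$. By exchangeability, $\pi_{L,N}\{\eta_1\le a\}\ge1/4$. Multiplying by $Z_{L,N}\phi^N$, summing over $N$ and dividing by $z(\phi)^{L-1}$, we get

$$z(\phi)\le4\sum_{n\le a}w(n)\phi^n\qquad\text{for }0<\phi<\phi_c.$$

The series $z$ has positive terms of degree greater than $a$. Hence $\phi_c<\infty$, and then $z(\phi_c)<\infty$. $\square$

## 5. Proof of Theorem 3

The proof rests on the following property of the weights (3).

**Lemma 3.** *If $1<b\le3/2$, then the sequence*

$$r(n)=\sum_{k=0}^n\frac{w(k)w(n-k)}{w(n)},\qquad n\ge1,$$

*is non-decreasing and bounded.*

**Proof.** Put $s=b-1\in(0,1/2]$. Let $g(u)=u^s/\Gamma(b)$ for $u\ge0$, and $g(u)=0$ for $u<0$. Then $n^{-b}=\int_0^\infty e^{-nu}g(u)\,\mathrm du$. For $u\ne v$,

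$$\sum_{k=1}^{n-1}e^{-ku-(n-k)v}=\frac{e^{-nu}}{e^{v-u}-1}+\frac{e^{-nv}}{e^{u-v}-1}.$$

Integrate this identity against $g(u)g(v)$ over the set $|u-v|>\varepsilon$. By symmetry, the right-hand side gives $2\int_0^\infty e^{-nu}g(u)H_\varepsilon(u)\,\mathrm du$, where

$$H_\varepsilon(u)=\int_{|y|>\varepsilon}\frac{g(u+y)}{e^y-1}\,\mathrm dy=\int_\varepsilon^\infty\Bigl(\frac{g(u+y)-g(u-y)}{e^y-1}-g(u-y)\Bigr)\mathrm dy.$$

Since $0\le g(u+y)-g(u-y)\le g(2y)$, the last integral converges absolutely for $\varepsilon=0$; denote its value by $H(u)$. The same bound allows us to let $\varepsilon\downarrow0$ by dominated convergence. After a change of variable,

$$r(n)=2+2\int_0^\infty e^{-u}g(u)H(u/n)\,\mathrm du.\tag{7}$$

As $H(0)<\infty$, it suffices to prove that $H$ is non-increasing.

Write $1/(e^y-1)=1/y-q(y)$, so that $0<q(y)<1$ for $y>0$. Then

$$H(u)-H(0)=\frac{Ju^s}{\Gamma(b)}-\int_0^\infty\bigl(g(u+y)-g(y)\bigr)q(y)\,\mathrm dy-\int_0^\infty g(u-y)\bigl(1-q(y)\bigr)\mathrm dy,\tag{8}$$

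where

$$J=\int_0^\infty\frac{(1+y)^s-(1-y)_+^s-y^s}{y}\,\mathrm dy.$$

All these integrals converge because $0<s<1$. The two integrals in (8) are non-decreasing in $u$, since $g$ is non-decreasing.

To evaluate $J$, substitute $v=1+y$, $v=1-y$ and $v=y$ in its three terms, after cutting off the range of integration at $0$ and at infinity. This gives

$$J=\mathrm{p.v.}\!\int_0^\infty\Bigl(\frac{v^s}{v-1}-v^{s-1}\Bigr)\mathrm dv=\mathrm{p.v.}\!\int_0^\infty\frac{v^{s-1}}{v-1}\,\mathrm dv=-\pi\cot\pi s.$$

Thus $J\le0$ for $s\le1/2$, and $H$ is non-increasing by (8). $\square$

**Proof of Theorem 3.** First we check stationarity. Let $\eta'$ be obtained from $\eta$ by moving $k$ particles from site $j$ to site $i$. Then

$$\pi_{L,N}\{\eta'\}\alpha_k(\eta_i+k)=\pi_{L,N}\{\eta\}\alpha_k(\eta_j).$$

Since $p$ is doubly stochastic, the flows into and out of $\eta$ are equal. Irreducibility is clear.

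Here $\phi_c=1$ and the critical distribution exists. For $b>3/2$, it violates (2), so the system is not monotone, in agreement with [14].

Now let $1<b\le3/2$. For $m\ge1$, put $\sigma_m(n)=\sum_{k=m}^n\alpha_k(n)$, an empty sum being zero. We claim that

$$\sigma_{m+1}(n+1)\le\sigma_m(n)\le\sigma_m(n+1).\tag{9}$$

These are monotonicity conditions of the kind found by Gobron and Saada [8]. They are trivial for $m>n$. For $m\le n$, we have two representations:

$$\sigma_m(n)=\sum_{k=0}^{n-m}w(k)\frac{w(n-k)}{w(n)}=r(n)-\sum_{k=0}^{m-1}w(k)\frac{w(n-k)}{w(n)}.$$

In both sums $k<n$, and $w(n-k)/w(n)=(1-k/n)^{-b}$ is non-increasing in $n$. The first representation gives the first inequality in (9). The second representation and Lemma 3 give the other.

For $u>0$, let $\kappa(n,u)$ be the number of $m\ge1$ such that $\sigma_m(n)>u$. By (9), both $\kappa(n,u)$ and $n-\kappa(n,u)$ are non-decreasing in $n$.

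Attach to every ordered pair $(i,j)$ an independent Poisson process of points $(t,u)$, $0<u<\sup_nr(n)$, with intensity $p(i,j)\,\mathrm dt\,\mathrm du$. At each such point, move $\kappa(\eta_i,u)$ particles from $i$ to $j$. This realizes the required rates, and every move is an order-preserving map of configurations. Hence the system is monotone. It condenses on $L$ sites by Theorem 1. $\square$

## 6. Tilting of heavy-tailed distributions

The function in Lemma 1 is constructed in [3] from linear pieces, each slope being chosen so that the corresponding piece contributes a prescribed amount to an exponential moment. For Theorem 4, we need a single piece whose contribution is concentrated at its right endpoint.

**Lemma 4.** *Let $\xi$ be a non-negative integer-valued heavy-tailed random variable with finite mean. There exist integers $x_k\to\infty$ and positive numbers $\theta_k\to0$ such that, for every $\varepsilon\in(0,1)$,*

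$$x_ke^{\theta_kx_k}\mathbf P\{x_k\le\xi<(1+\varepsilon)x_k\}\ge\varepsilon/2\tag{10}$$

*and*

$$\mathbf E\{\xi(e^{\theta_k\xi}-1);\ \xi\le(1-\varepsilon)x_k\}\to0\qquad\text{as }k\to\infty.\tag{11}$$

**Proof.** In this proof, $x$, $x'$ and $y$ are positive integers. Put

$$T(y)=\mathbf P\{\xi\ge y\},\qquad R(y)=-\ln(yT(y)).$$

Since the mean is finite, $R(y)\to\infty$. Since $\xi$ is heavy-tailed, $\liminf R(y)/y=0$. Choose $y_0$ so that $R(y)\ge4$ for $y\ge y_0$, and put

$$f(y)=\bigl(R(y)-\sqrt{R(y)}\bigr)/y,\qquad y\ge y_0.$$

This sequence is positive and has lower limit $0$. So there are arbitrarily large $x'$, with $f(x')$ arbitrarily small, at which $f$ attains its minimum over $[y_0,x']$.

Given such an $x'$, let $x$ minimize $R$ over $[x',\infty)$. The function $r-\sqrt r$ increases for $r\ge4$, so $f(y)\ge f(x)$ for $x'\le y\le x$. Thus

$$f(y)\ge f(x)\quad\text{for }y_0\le y\le x,\qquad R(y)\ge R(x)\quad\text{for }y\ge x.\tag{12}$$

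Put $\theta=R(x)/x$. Then $\theta\le2f(x)\le2f(x')$, so we obtain sequences $x=x_k\to\infty$ and $\theta=\theta_k\to0$.

By the second part of (12), $T(y)\le T(x)/(1+\varepsilon)$ for $y\ge(1+\varepsilon)x$. Since $xe^{\theta x}T(x)=1$, this proves (10).

Now let $y_0\le y\le(1-\varepsilon)x$. The first part of (12) reads

$$R(y)\bigl(1-R(y)^{-1/2}\bigr)\ge\theta y\bigl(1-R(x)^{-1/2}\bigr).$$

Since $\theta y\le R(x)$, it implies that $R(y)\ge\theta y$. Using it once more,

$$R(y)\ge\theta y+\sqrt{R(y)}-\frac{\theta y}{\sqrt{R(x)}}\ge\theta y+\sqrt{\theta y}\bigl(1-\sqrt{y/x}\bigr).$$

Therefore,

$$ye^{\theta y}T(y)\le e^{-\varepsilon\sqrt{\theta y}/2}.\tag{13}$$

For an integer $j\ge1$, apply (13) with $y=\lceil j/\theta\rceil$, which exceeds $y_0$ for large $k$. We get

$$\mathbf E\{\xi e^{\theta\xi};\ j\le\theta\xi<j+1,\ \xi\le(1-\varepsilon)x\}\le2e\cdot e^{-\varepsilon\sqrt j/2};$$

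if $y>(1-\varepsilon)x$, the left-hand side is zero. The right-hand side is summable in $j$ and does not depend on $k$. Finally, for fixed $j$, dominated convergence gives $\mathbf E\{\xi(e^{\theta\xi}-1);\theta\xi<j\}\to0$. This proves (11). $\square$

## 7. Proof of Theorem 4

In this section and the next, $F$ is any heavy-tailed distribution on the non-negative integers with finite mean $\mu$. Let $\xi_1,\xi_2,\ldots$ be independent with distribution $F$, and put $S_L=\xi_1+\cdots+\xi_L$. Now $M$ and $M'$ denote the two largest of the first $L$ summands.

Fix $\varepsilon\in(0,1/4)$. Take $x=x_k$ and $\theta=\theta_k$ from Lemma 4; all limits are as $k\to\infty$. Define the truncated and tilted distribution

$$G\{n\}=V^{-1}e^{\theta n}F\{n\}\,\mathbf I\{n\le(1-\varepsilon)x\},$$

where $V$ is the normalizing constant. By (11),

$$V\to1\quad\text{and}\quad\sum_n(1+n)|G\{n\}-F\{n\}|\to0.\tag{14}$$

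Put

$$\beta(L,N)=G^{*L}\{N\},\qquad\gamma(L,N)=\frac LV\sum_{x\le u<(1+\varepsilon)x}e^{\theta u}F\{u\}\,G^{*(L-1)}\{N-u\}.$$

Undoing the change of measure, we have

$$\begin{aligned}\mathbf P\{S_L=N,\ M\le(1-\varepsilon)x\}&=V^Le^{-\theta N}\beta(L,N),\\ \mathbf P\{S_L=N\}&\ge V^Le^{-\theta N}\gamma(L,N).\end{aligned}\tag{15}$$

The second line counts the outcomes in which one summand lies in $[x,(1+\varepsilon)x)$ and all the others are at most $(1-\varepsilon)x$.

**Lemma 5.** *Let $I_k$ be sets of $O(x)$ pairs $(L,N)$, all satisfying $c_1x\le L\le c_2x$ and $N\le\mu L+(1+2\varepsilon)x$, where $c_1,c_2>0$ are constants. Suppose that*

$$\sum_{I_k}\beta(L,N)\to0\quad\text{and}\quad\liminf\sum_{I_k}\gamma(L,N)>0.\tag{16}$$

*Then one can choose $(L,N)\in I_k$ so that $\mathbf P\{S_L=N\}>0$ for large $k$ and*

$$\mathbf P\{|M-x|\le3\varepsilon x,\ M'\le4\varepsilon x\mid S_L=N\}\to1.$$

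**Proof.** By (16), the sum of $\beta+x^{-2}$ over $I_k$ is negligible compared with the sum of $\gamma$. So we can choose pairs for which $\beta+x^{-2}=o(\gamma)$. For these pairs, (14) and (15) give

$$\mathbf P\{M\le(1-\varepsilon)x\mid S_L=N\}\to0\quad\text{and}\quad\mathbf P\{S_L=N\}\ge e^{-o(x)}.\tag{17}$$

If $S_L=N$ and $M+M'>(1+3\varepsilon)x$, then some $L-2$ of the summands have a total smaller than $\mu L-\varepsilon x$. For $t>0$, the probability of this is at most

$$L^2e^{t(\mu L-\varepsilon x)}(\mathbf Ee^{-t\xi_1})^{L-2}.$$

Since $\ln\mathbf Ee^{-t\xi_1}=-t\mu+o(t)$ as $t\downarrow0$ and $L\le c_2x$, a small fixed $t$ makes this bound exponentially small in $x$. By (17), the conditional probability that $M>(1-\varepsilon)x$ and $M+M'\le(1+3\varepsilon)x$ tends to $1$. $\square$

**Proof of Theorem 4.** Let $F$ be the critical distribution, so that $\mu=\rho_c$. Put $L=\lfloor x/(\rho-\mu)\rfloor$, and let $I_k$ consist of the pairs $(L,N)$ with

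$$|N-\mu L-x|\le2\varepsilon x.$$

Let $\widetilde S_n$ be a sum of $n$ independent variables with distribution $G$. By (14), these distributions are uniformly integrable and their means tend to $\mu$. The weak law of large numbers for triangular arrays then shows that $\widetilde S_L/L$ and $\widetilde S_{L-1}/L$ tend to $\mu$ in probability. Hence

$$\sum_{I_k}\beta\le\mathbf P\{\widetilde S_L\ge\mu L+x/2\}\to0,$$

while, by (10),

$$\sum_{I_k}\gamma\ge\frac{L\varepsilon}{2Vx}\,\mathbf P\{|\widetilde S_{L-1}-\mu L|\le\varepsilon x\}\to\frac{\varepsilon}{2(\rho-\mu)}.$$

Thus Lemma 5 applies. For the pairs it selects, $x/L\to\rho-\mu$ and $|N/L-\rho|\le2\varepsilon(\rho-\mu)+o(1)$. Letting $\varepsilon\downarrow0$ along a diagonal sequence, we obtain the theorem. $\square$

## 8. Galton–Watson trees

Let $\mathcal T_n$ be a Galton–Watson tree with offspring distribution $F$, conditioned to have $n$ vertices. Let $\Delta_n$ and $\Delta_n'$ be its two largest outdegrees. For subcritical $F$ with regularly varying probabilities, $\Delta_n/n\to1-\mu$ in probability; see Jonsson and Stefánsson [12], Janson [10] and Kortchemski [13]. The examples in [10, Section 19] show that this is false for general heavy-tailed $F$. It is, however, always true along a subsequence.

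**Theorem 5.** *Let $F$ be heavy-tailed with mean $\mu<1$. Then, along some sequence $n\to\infty$ for which $\mathcal T_n$ is defined,*

$$\Delta_n/n\to1-\mu\quad\text{and}\quad\Delta_n'/n\to0\qquad\text{in probability.}$$

**Proof.** By the cycle lemma, the outdegrees of $\mathcal T_L$ are distributed, up to order, as $\xi_1,\ldots,\xi_L$ given $S_L=L-1$; see [10]. We apply Lemma 5 with

$$I_k=\{(L,L-1):|(1-\mu)L-x|\le2\varepsilon x\}.$$

For large $k$, the mean $\mu_k$ of $G$ is less than $1$. Let $\tau$ be the total progeny of a Galton–Watson tree with offspring distribution $G$. By the Otter–Dwass formula,

$$L\,\mathbf P\{\tau=L\}=G^{*L}\{L-1\}=\beta(L,L-1),$$

and $\mathbf E\tau=1/(1-\mu_k)$. By (14), $\tau$ converges in distribution, together with its mean, to the total progeny for $F$. The variables $\tau$ are therefore uniformly integrable, and

$$\sum_{I_k}\beta\le\mathbf E\{\tau;\tau\ge x/2\}\to0.$$

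Let $\tau_u$ be the first time at which the walk $\widetilde S_n-n$ hits $-u$. This time is a sum of $u$ independent copies of $\tau$. Hence $\tau_u/u\to1/(1-\mu)$ in probability, uniformly in $u\ge x$. Also,

$$G^{*(L-1)}\{L-1-u\}\ge\mathbf P\{\tau_u=L-1\}.$$

All pairs in $I_k$ have $L\ge x/2$. So, by (10),

$$\sum_{I_k}\gamma\ge\frac{\varepsilon}{4V}\min_{x\le u<(1+\varepsilon)x}\mathbf P\{|(1-\mu)(\tau_u+1)-x|\le2\varepsilon x\}\to\frac\varepsilon4.$$

Thus (16) holds. The theorem follows from Lemma 5 on letting $\varepsilon\downarrow0$ along a diagonal sequence. $\square$

## 9. Inhomogeneous systems

Now let the weights depend on the site, so that the product in (1) becomes $w_1(\eta_1)\cdots w_L(\eta_L)$. Let $\phi_c$ be the smallest of the radii of convergence of the series $\sum_nw_i(n)\phi^n$, and assume that $0<\phi_c<\infty$.

**Theorem 6.** *If such a system is monotone and $L\ge2$, then, for at least one site $i$,*

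$$\sum_{n\ge0}\sqrt n\,w_i(n)\phi_c^n=\infty.$$

**Proof.** Suppose that all these series converge. Let $\xi_1,\ldots,\xi_L$ be independent, with $\mathbf P\{\xi_i=n\}$ proportional to $w_i(n)\phi_c^n$. At least one of them is heavy-tailed, and hence so is $S$. As in Section 4, monotonicity implies (M). But $\mathbf E\sqrt S\le\sum_i\mathbf E\sqrt{\xi_i}<\infty$, which contradicts Theorem 2. $\square$

Monotone zero-range processes with site-dependent rates can have a finite critical density as $L\to\infty$; see Benjamini, Ferrari and Landim [2]. This is consistent with Theorem 6, since on a finite set the partition function of their slowest site diverges at $\phi_c$.

The product form cannot be dropped from Theorem 1 either. The aggregation and chipping model is homogeneous and monotone, and it condenses at a finite density according to the exact calculation of Rajesh and Majumdar [15].
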